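\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ob}{ob}

\begin{document}
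\title[Prescribed $p$-torsion and Newton polygons]
{On curves with prescribed $p$-torsion and Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We work over an algebraically closed field of characteristic $p>0$.
  We show that every self-dual $BT_1$ group scheme of order $p^{2h}$
  which is killed by $F^R$ is the local-local part of the $p$-torsion
  of the Jacobian of a smooth curve of genus $g$, for every
  $g\ge c(\epsilon)R^8p^{R+9}h^{1+\epsilon}$.  The exponent of $h$
  cannot be less than $1$, and a dimension count suggests that it
  should be $2$.  We deduce that, for large $g$, every symmetric Newton
  polygon of $p$-rank at least $g-g^{1-\epsilon}$ whose positive slopes
  are bounded away from $0$ occurs for a smooth curve of genus $g$.
  It follows that smooth curves of genus $g$ have $\exp(g^{2/3+o(1)})$
  distinct Newton polygons.
\end{abstract}

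\maketitle

\section{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, and curves are smooth, projective, and connected unless we say
otherwise.  A curve $C$ of genus $g$ over $k$ has two basic $p$-adic
invariants.  Its \emph{Ekedahl--Oort type} is the isomorphism class of
the self-dual $BT_1$ group scheme $\Jac(C)[p]$, and its \emph{Newton
polygon} records the isogeny class of $\Jac(C)[p^\infty]$.  It is a
long-standing problem to decide which values these invariants take.

Write the $p$-rank as $g-h$.  Each invariant defines a stratum in the
moduli space $\mathcal A_g$, whose codimension is typically of order
$h^2$, while $\MM_g$ has dimension $3g-3$.  A dimension count therefore
gives no reason for a typical stratum to contain a Jacobian once $h$ is
much larger than $\sqrt g$.  Strata of codimension greater than $3g-3$
are called \emph{unlikely}.  Oort suggested that unlikely Newton polygons
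whose slopes have large denominators should not occur for curves
\cite[Expectation~8.5.4]{Oort05b}.

Two kinds of existence results are in the literature.  The first kind
covers every invariant in some range.  All $p$-ranks occur
\cite{FvdG}, and all symmetric Newton polygons with $h\le4$ occur
\cite{Pries}.  Pries and Ulmer computed the Ekedahl--Oort types of
Fermat quotient curves \cite{PU21} and proved that every $BT_1$ group
scheme is a direct factor of some $\Jac(C)[p]$ \cite{PU22}.  Their
bound on the genus is exponential in the length of the group scheme,
and the complementary factor is in general far from ordinary.  The
second kind gives particular unlikely examples, as in \cite{vdGvdV},
\cite{LMPT}, \cite{KM}, and \cite{Schmidt}.  The last of these contains
counterexamples to Oort's expectation for $p$ in certain congruence
classes.  These examples are Galois covers, and the group action
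restricts the slopes that one can obtain.

We prove results of the first kind which extend far into the unlikely
range, for every $p$.  The main one is Theorem~\ref{thm:EO}.  It says
that if $G$ is any self-dual $BT_1$ group scheme of order $p^{2h}$ which
is killed by the $R$-th power of Frobenius, and if
\[g\ge c(\epsilon)\,R^8p^{R+9}\,h^{1+\epsilon},\]
then there is a curve $C$ of genus $g$ with
\[\Jac(C)[p]\cong G\oplus(\Z/p\Z\oplus\mu_p)^{g-h}.\]
Here $\epsilon>0$ is arbitrary and $c(\epsilon)$ depends only on
$\epsilon$.  Since $g\ge h$ is necessary, the exponent of $h$ is optimal
up to $\epsilon$.

There are two consequences for Newton polygons.  Fix $p$ and
$0<\epsilon<1$, and let $g$ be large.  First, every symmetric Newton polygon
of height $2g$ with $p$-rank at least $g-g^{1-\epsilon}$, and with all
positive slopes at least $2/(\epsilon\log_pg)$, occurs for a curve
(Theorem~\ref{thm:NP}).  There is no condition on the denominators or on
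the number of slopes.  These strata can have codimension of order
$g^{2-2\epsilon}$, and yet each meets $\MM_g$ in dimension at least
$g-o(g)$.  Second, curves of genus $g$ have $\exp(g^{2/3+o(1)})$ Newton
polygons (Corollary~\ref{cor:count}).  The exponent $2/3$ is the same as
for abelian varieties of dimension $g$.

The proof has three steps.  In Section~\ref{s:words}, we read off the
Ekedahl--Oort type from chains of differentials under the Cartier
operator, together with a pairing which links the ends of the chains.
This is a form of Moonen's Hasse--Witt triples \cite{Moonen}.
Prescribing the chains and the pairing directly would impose about
$h^2$ conditions.  However, one chain which vanishes to high order along
a divisor $D$ gives a chain for each section of $\OO(D)$, as happens for
the exact differentials studied by Tango \cite{Tango}.  In
Section~\ref{s:grid}, we encode an arbitrary pattern of links using a
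small number of line bundles on an ordinary curve $Z$ of genus $O(h)$.

In Sections~\ref{s:nodal} and \ref{s:smoothing}, we construct a cover
of $Z$ which carries one chain for each of these line bundles, has the
required pairing, and has no other regular exact differentials.  We
begin with a nodal cover and smooth it by formal patching, a technique
used for covers in \cite{HS} and for Newton polygons in \cite{BP}.  The
idea of removing obstructions by adding many general nodes is borrowed
from the smoothing of combs, as in \cite{GHS}.  Here some obstructions
cannot be removed in this way.  We determine them exactly and show that
they vanish by the residue theorem.  Sections~\ref{s:EO} and \ref{s:NP}
contain the main theorems, some examples, and the limits of the method.

\section{Words and differentials}\label{s:words}
In this section, we give a criterion for a Jacobian to have a given
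$p$-torsion group scheme.

\subsection{Linking data}
We use contravariant Dieudonn\'e modules over $k\{F,V\}/(FV,VF)$ and the
Kraft classification, as presented in \cite[\S\S3.2, 4.1]{PU21}.  For a
cyclic word $w=v^{n_r}f^{m_r}\cdots v^{n_1}f^{m_1}$ with positive
exponents, $M(w)$ is the module with generators $E_i$, $i\in\Z/r\Z$, and
relations $F^{m_i}E_{i-1}=V^{n_i}E_i$.  The module of a local-local
$BT_1$ group scheme is a direct sum of modules $M(w)$ over a unique
multiset of primitive cyclic words of this form.  Duality replaces $w$ by
the word $w^c$ in which $f$ and $v$ are exchanged.

A \emph{linking datum} $(J,\ell,\sigma)$ consists of a non-empty finite
set $J$, positive integers $\ell_j$ for $j\in J$, and a permutation
$\sigma$ of $J$.  Let $M(J,\ell,\sigma)$ be the module with generators
$E_j$, $j\in J$, and relations
\begin{equation}\label{eq:relations}
F^{\ell_j}E_j=V^{\ell_{\sigma j}}E_{\sigma^2j}.
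\end{equation}
It is a sum of modules $M(w)$, one for each orbit of $\sigma^2$, and it
has dimension $2\sum\ell_j$.  For example, a transposition with lengths
$1$ and $2$ gives $M(vvf)\oplus M(vff)$.

\begin{lemma}\label{lem:linking}
  Let $G\ne0$ be a self-dual $BT_1$ group scheme of order $p^{2h}$ which
  is killed by $F^R$.  Then its Dieudonn\'e module is $M(J,\ell,\sigma)$
  for a linking datum with $\sum\ell_j=h$ and all $\ell_j\le R$.
\end{lemma}

\begin{proof}
  By self-duality $V^R=0$ as well.  So $G$ is local-local, and all
  exponents in its words are at most $R$.  The words fall into pairs
  $\{w,w^c\}$ and words $w$ which are rotations of $w^c$.  A pair
  comes from a cycle of $\sigma$ of length $2r$ labeled by the
  exponents $m_1,n_1,\dots,m_r,n_r$.  If $w$ is a rotation of $w^c$, then
  this cyclic sequence is invariant under an odd shift $e$.  The shift
  $2e$ fixes the primitive word $w$, so $r$ divides $e$.  Hence $r$ is
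  odd and the sequence has period $r$.  A cycle of length $r$ labeled by
  one period then gives $M(w)$.
\end{proof}

\subsection{Exact differentials}\label{ss:exact}
Let $C$ be a curve and let $\CC$ be the Cartier operator.  It is
surjective on rational forms, and its kernel consists of the exact
forms.  It satisfies $\CC(u^p\omega)=u\,\CC\omega$ and
$\Res\omega=(\Res\CC\omega)^p$.

The sheaf of locally exact forms is a vector bundle on $C^{(p)}$, and
$(df,dg)\mapsto\CC(f\,dg)$ is a perfect pairing on it with values in the
canonical bundle \cite[\S4.1]{Raynaud}.  Serre duality for its twists is
the following statement.

\begin{lemma}\label{lem:duality}
  Let $D$ be a divisor on $C$.  For each $y\in C$, let $\varepsilon_y$
  be an exact Laurent differential at $y$, almost all of them zero.
  There is a rational exact form $\varepsilon$ with
  $\ord_y(\varepsilon-\varepsilon_y)\ge p\ord_yD$ for all $y$ if and
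  only if $\sum_y\Res_y(\varphi_y\varepsilon_y)=0$ for every exact form
  $\nu$ with $\dv\nu\ge-pD$.  Here $\varphi_y$ is any primitive of $\nu$
  at $y$.
\end{lemma}

Let $\eta$ and $\omega$ be regular forms with $\eta$ exact.  Choose a
regular primitive $f_y$ of $\eta$ at each point $y$, and a rational form
$\omega^+$ with $\CC\omega^+=\omega$.  Put
\begin{equation}\label{eq:Psi}
\Psi(\eta,\omega)=\sum_y\Res_y(f_y\,\omega^+).
\end{equation}
If $f$ is a rational primitive of $\eta$, then $f_y-f=e_y^p$, and the
principal parts of the $e_y$ define a class
$\delta\eta\in H^1(C,\OO_C)$.  The residue theorem for $f\omega^+$ gives
\[\Psi(\eta,\omega)=\sum_y\Res_y(e_y\,\omega)^p.\]
Thus $\Psi(\eta,\omega)$ is the $p$-th power of the Serre pairing of
$\delta\eta$ with $\omega$, and it does not depend on the choices.  It
vanishes if $\omega^+$ can be chosen regular.

\begin{prop}\label{prop:recognition}
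  Let $(J,\ell,\sigma)$ be a linking datum.  Suppose that $C$ has regular
  forms $\omega_j$, $j\in J$, such that
  \begin{enumerate}
  \item the forms $\eta_j=\CC^{\ell_j-1}\omega_j$ are a basis of the
    space of regular exact forms, and
  \item $\Psi(\eta_i,\omega_j)\ne0$ if and only if $i=\sigma j$.
  \end{enumerate}
  Then the local-local part of $\Jac(C)[p]$ has Dieudonn\'e module
  $M(J,\ell,\sigma)$.
\end{prop}

\begin{proof}
  By \cite[Cor.~5.11]{Oda}, the module of $\Jac(C)[p]$ is $H^1_{dR}(C)$.
  Let $M$ be its local-local part and let $W=M\cap H^0(C,\Omega^1_C)$.
  Then $W$ is the largest subspace of regular forms on which $\CC$ is
  nilpotent.  We have $FW=0$, $VM=W$, and $V|_W=\CC$.  The cup product
  identifies $M/W$ with the dual of $W$, and $\<Fx,y\>=\<x,Vy\>^p$.
  The \v Cech description of $F$ shows that $F(\delta\eta)=\pm\eta$.

  By (2), the $\omega_j$ are independent modulo $\CC W$.  By (1),
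  $W/\CC W$ has dimension $|J|$.  So the forms $\CC^i\omega_j$ with
  $0\le i<\ell_j$ span $W$, and they are independent because the $\eta_j$
  are.  Let $x_{j,i}$ be the dual basis of $M/W$.  Then
  $Fx_{j,i}\equiv x_{j,i-1}\pmod W$ for $i\ge1$.  By (2),
  $\delta\eta_{\sigma j}\in k^\times x_{j,0}$, so
  $Fx_{j,0}\in k^\times\eta_{\sigma j}$.  Thus any lift $E_j\in M$ of
  $x_{j,\ell_j-1}$ satisfies $F^{\ell_j}E_j\in k^\times\eta_{\sigma j}$.

  Next, $\<x_{i,0},VE_j\>^p=\<Fx_{i,0},E_j\>$ is non-zero exactly when
  $j=\sigma i$.  Hence $VE_{\sigma i}\in k^\times\omega_i+VW$.  After
  changing the lifts, we have $VE_{\sigma i}\in k^\times\omega_i$, and so
  $V^{\ell_i}E_{\sigma i}\in k^\times\eta_i$.  The $E_j$ now generate $M$
  and satisfy \eqref{eq:relations} up to non-zero scalars.  Rescaling
  the $E_j$ removes these scalars, because on each orbit of $\sigma^2$
  one only needs a non-zero root of an equation $X^{p^e}=cX$ with $e>0$
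  and $c\ne0$.  We obtain a surjection $M(J,\ell,\sigma)\to M$, and both
  sides have dimension $2\sum\ell_j$.
\end{proof}

\section{Ordinary curves through a grid}\label{s:grid}
In this section, we represent a permutation by the vanishing of sections
of a few line bundles.  It will be essential that the sections span
\emph{complete} linear systems.

\begin{prop}\label{prop:grid}
  Let $(J,\ell,\sigma)$ be a linking datum with $\sum\ell_j=h$ and all
  $\ell_j\le R$, and let $r\ge2$.  There exist an ordinary curve $Z$, a
  partition $J=J_1\sqcup\dots\sqcup J_\rho$ into non-empty sets on which
  $\ell$ is constant, line bundles $L_1,\dots,L_\rho$ on $Z$, bases
  $(u_j)_{j\in J_a}$ of $H^0(Z,L_a)$, and points $Q_j\in Z$ for $j\in J$,
  such that:
  \begin{enumerate}
  \item if $i=j$ or $i=\sigma j$, then $u_i$ is the unique member of its
    basis which does not vanish at $Q_j$;
  \item $\rho\le4rRh^{1/r}$ and $1+g_Z+\max_a\deg L_a\le3^rr\cdot r!\,h$.
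  \end{enumerate}
\end{prop}

\begin{proof}
  Let $m=\lfloor h^{1/r}\rfloor+1$ and $\mathbf P=(\PP^1)^r$.  Choose
  disjoint sets $S_1,\dots,S_r\subset k$ of size $m+1$ and subsets
  $S_i'\subset S_i$ of size $m$.  Let $\Gamma=\prod S_i'\subset\mathbf P$.
  A \emph{grid line} in direction $i$ is a set of $m$ points of $\Gamma$
  which differ only in the $i$-th coordinate.

  Let $Z$ be the intersection of $r-1$ general hypersurfaces of
  multidegree $(m+1,\dots,m+1)$ containing $\Gamma$.  The ideal of
  $\Gamma$ is generated in multidegree $(m,\dots,m)$, so these
  hypersurfaces embed $\mathbf P\setminus\Gamma$.  By Bertini's
  theorem, $Z$ is a curve which is smooth away from $\Gamma$.

  Suppose $L$ is a line bundle on $\mathbf P$ with all degrees at most
  $m$.  The Koszul resolution of $\mathcal I_Z\otimes L$ has $r-1$
  terms.  They are sums of line bundles with all degrees negative, and
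  these have cohomology only in degree $r$.  Therefore
  \begin{equation}\label{eq:complete}
    H^0(Z,L)=H^0(\mathbf P,L).
  \end{equation}
  This holds for every one-dimensional complete intersection of the
  given type.  In particular, all of them have $h^0(\OO)=1$.

  Now consider the special hypersurfaces
  \[\prod_{i=1}^r\prod_{c\in S_j}(x_i-c)=0,\qquad j=1,\dots,r-1,\]
  which contain $\Gamma$.  A point lies on their intersection $Z_0$ when
  each of $S_1,\dots,S_{r-1}$ contains one of its coordinates.  If one
  of these sets contains two coordinates, the point is a node of
  $Z_0$.  Otherwise it is a smooth point, and this is the case along
  $\Gamma$.  All components of $Z_0$ are lines, so Frobenius is
  bijective on $H^1(Z_0,\OO)$.  By openness, $Z$ is smooth along
  $\Gamma$ and ordinary.

  List the points of $\Gamma$ as $y_0,\dots,y_{m^r-1}$ in such a way that
  $y_{t-1}$ and $y_t$ lie on a grid line $\Lambda_t$.  (Use induction on
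  $r$, reversing the order on alternate layers.)  A grid line occurs at
  most $m-1$ times among the $\Lambda_t$.  Identify $J$ with
  $\{1,\dots,|J|\}$ so that $|\sigma j-j|\le2$ for all $j$.  This is
  possible because each cycle can be laid out on an interval in the
  order $1,3,5,\dots,6,4,2$.  Since $|J|<m^r$, we may put
  $\Lambda(j)=\Lambda_{\lceil j/2\rceil}$.  Then $\Lambda(j)$ and
  $\Lambda(\sigma j)$ have a common point $Q_j\in\Gamma$.  Each grid line
  is $\Lambda(j)$ for at most $2m$ values of $j$.  So $J$ can be split into
  $\rho\le2mrR$ non-empty sets $J_a$, on each of which $\ell_j$ and the
  direction of $\Lambda(j)$ are constant and the $\Lambda(j)$ are
  distinct.

  Fix $a$ and let $i$ be the direction attached to $J_a$.  Let $L$ have
  degree $0$ in the $i$-th variable and degree $m-1$ in the others.  By
  \eqref{eq:complete} and Lagrange interpolation, $H^0(Z,L)$ has a basis
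  indexed by the grid lines $\Lambda$ in direction $i$, such that
  $u_\Lambda$ restricts on $\Gamma$ to the characteristic function of
  $\Lambda$.  Let $B_a$ consist of one point from each such line which is
  not of the form $\Lambda(j)$ with $j\in J_a$.  Put
  $L_a=L|_Z(-B_a)$.  The sections $u_j=u_{\Lambda(j)}$, $j\in J_a$, form
  a basis of $H^0(Z,L_a)$, and (1) holds.

  Finally, $2g_Z-2=\bigl((r-1)(m+1)-2\bigr)(m+1)^{r-1}r!$ by adjunction,
  and $\deg L_a\le(m-1)(m+1)^{r-1}r!$.  Thus
  $1+g_Z+\deg L_a\le r\cdot r!\,(m+1)^r$.  Part (2) follows from
  $m\le2h^{1/r}$ and $m+1\le3h^{1/r}$.
\end{proof}

\section{Covers with prescribed Cartier operator: the nodal curve}
\label{s:nodal}
In this section and the next, we fix the following data:
\begin{itemize}
\item an ordinary curve $Z$ over $k$, with function field $K$;
\item effective divisors $D_1,\dots,D_\rho$ on $Z$ and integers
  $1\le\ell_1,\dots,\ell_\rho\le R$;
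\item for each pair $(a,b)$, a linear form $\lambda_{ab}$ on
  $H^0(D_a+p^{\ell_b}D_b)$.
\end{itemize}
Here $H^0(D)\subset K$ is the Riemann--Roch space of $D$.  We use the
same symbol for a function, form, or divisor on $Z$ and for its pullback
to a cover.  Let $k'$ be an algebraic closure of $k((s))$, and put
\[\gamma=1+g_Z+\max_a\deg D_a,\qquad g_0=2000\rho^4R^4p^{R+9}\gamma.\]
Our goal is the following result.

\begin{thm}\label{thm:covers}
  For every $g\ge g_0$, there exist a curve $C$ of genus $g$ over $k'$, a
  finite map $C\to Z_{k'}$, and forms $\omega_{a,i}$ on $C$ for
  $0\le i<\ell_a$, such that:
  \begin{enumerate}
  \item $\dv\omega_{a,i}\ge p^{i+1}D_a$ and
    $\CC\omega_{a,i}=\omega_{a,i-1}$, where $\omega_{a,-1}=0$;
  \item as $a$ varies and $u$ runs through a basis of $H^0(D_a)$, the
    forms $u^p\omega_{a,0}$ make up a basis of the regular exact forms on $C$;
  \item for $u\in H^0(D_a)$, $v\in H^0(D_b)$, and $q=p^{\ell_b}$,
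    \[\Psi(u^p\omega_{a,0},\,v^q\omega_{b,\ell_b-1})
      =s\,\lambda_{ab}(uv^q)^p.\]
  \end{enumerate}
  Moreover, a locally closed substack of $\MM_{g,k}$ which contains all
  such curves has dimension at least $g-g_0$.
\end{thm}

\subsection{Chains on a disconnected cover}
Put $d=5\rho Rp^2$.  We start with chains which are one step longer than
those in the theorem.

\begin{lemma}\label{lem:chains}
  There is a finite, generically \'etale map $\tilde C\to Z$ of degree at
  most $d$, where $\tilde C$ is a disjoint union of curves, one of which
  is $Z$, and the sum of their genera is
  $\tilde g\le10dp^{R+1}\gamma$.  There are forms $\theta_{a,i}$ on
  $\tilde C$, for $0\le i\le\ell_a$, which vanish on the component $Z$ and
  satisfy
  \[\dv\theta_{a,i}\ge p^{i+1}D_a,\qquad\CC\theta_{a,i}=\theta_{a,i-1},
    \qquad\Tr_{\tilde C/Z}\theta_{a,i}=0,\]
  where $\theta_{a,-1}=0$.  They can be chosen so that every form
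  $\eta=\beta+\sum c_{a,i}\theta_{a,i}$, with $\beta\in\Omega^1_K$ and
  $c_{a,i}\in K$, has the following properties.
  \begin{enumerate}
  \item If $\eta=0$, then $\beta$ and all the $c_{a,i}$ vanish.
  \item If $\eta$ is exact, then $\beta$ is exact, $c_{a,i}=0$ for $i>0$,
    and $c_{a,0}=u_a^p$ for some $u_a\in K$.
  \item If in addition $\dv\eta\ge-pD$ for a divisor $D$ on $Z$, then
    $\dv\beta\ge-pD$ and $u_a\in H^0(D_a+D)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $a$.  Let $H$ be a line bundle of degree $2g_Z+1$ on $Z$.  Let $z$
  be the ratio of two general sections of $H$, and let $y$ be the ratio
  of a general section of $H(D_a)$ to a general section of $H$.  Write
  $\dv y+D_a=D^+-D^-$, where $D^+$ and $D^-$ are the divisors of the
  last two sections.  Call a point \emph{bad} for $(y,z)$ if it is in
  the support of $D^+$, $D^-$, $\dv z$, or $\dv dz$.  Since $H$ and
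  $H(D_a)$ are very ample, we can choose two such pairs $(y,z)$ with no
  bad point in common.

  For each of the two pairs, each $j\in\{0,\dots,\ell_a\}$, and each
  $e\in\{1,\dots,p-1,p+1\}$, we introduce one component of $\tilde C$.
  On this component, let
  \begin{equation}\label{eq:theta}
    \theta_{a,i}=y^{-p^{i+1}}z^{ep^{i-j}}\frac{dz}z\qquad
    \text{for }j\le i\le\ell_a,
  \end{equation}
  and let all other $\theta_{b,i}$ be zero.  These forms satisfy the
  Cartier relations.

  The component itself is a cover of $Z$ chosen to absorb the poles.
  On $Z$, the divisor of \eqref{eq:theta} is at least $p^{i+1}D_a-B$,
  where
  \[B=\sum\mu_PP=p^{R+1}(D^++2\dv_\infty z),\qquad\deg B\le6p^{R+1}\gamma.\]
  By Riemann--Roch, there is $\phi\in K$ with polar divisor
  $\sum(2\mu_P+1)P$, summed over the support of $B$.  These pole orders
  are prime to $p$.  We take the component to be the Artin--Schreier
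  cover $X^p-X=\phi$.  Its different exponent over $P$ is
  $(p-1)(2\mu_P+2)\ge p\mu_P$, so $\dv\theta_{a,i}\ge p^{i+1}D_a$ on it.
  By Riemann--Hurwitz, its genus is at most
  $pg_Z+p\sum(\mu_P+1)\le10p^{R+2}\gamma$.  The traces vanish, because
  the forms come from $Z$ and the degree is $p$.  There are at most
  $2\rho(R+1)p$ of these components.  Adding the component $Z$ gives the
  stated bounds.

  Restricting $\eta$ to the component $Z$ proves all the assertions about
  $\beta$.  So we may subtract $\beta$ and consider one value of $a$.
  Fix one of the pairs $(y,z)$, put $c_i=c_{a,i}y^{-p^{i+1}}$, and
  suppose $j$ is the largest index with $c_j\ne0$.  On the component
  $(j,e)$ we have $\eta=c_jz^e\,dz/z$, which proves (1).  If these forms
  are exact for $e=1,\dots,p-1$, then expanding $c_j$ in the basis
  $1,z,\dots,z^{p-1}$ of $K/K^p$ shows that $c_j=b^p$ with $b\in K^\times$.
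  If $j>0$, then exactness on the component $(j-1,e)$ says that
  \[\CC(c_{j-1}z^e\,dz/z)+bz^e\,dz/z=0.\]
  Subtracting $z$ times the equation for $e=1$ from the equation for
  $e=p+1$ gives $b(z^{p+1}-z^2)=0$, which is false.  This proves (2).

  For (3), let $P\in Z$ and take a pair for which $P$ is not bad.  The
  component $(0,1)$ is \'etale over $P$, and $\theta_{a,0}=y^{-p}dz$ has
  order exactly $p\ord_PD_a$ there.  Hence
  $\ord_Pu_a\ge-\ord_P(D_a+D)$.
\end{proof}

\subsection{Quadratic relations}\label{ss:relations}
Let $\EE$ be the space of regular exact forms on $\tilde C$.  Let
$\EE_0\subset\EE$ be spanned by the forms $u^p\theta_{a,0}$ with
$u\in H^0(D_a)$.  It has dimension $\sum_ah^0(D_a)$.

Let $\NN$ be the $k$-vector space of tuples
$\nu=(\nu_{b,i})_{0\le i\le\ell_b}$ of exact forms on $\tilde C$ such that
$\dv\nu_{b,i}\ge-p^{i+1}D_b$, and such that the last entries have the form
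\begin{equation}\label{eq:top}
  \nu_{b,\ell_b}=\sum_ac_{ab}^p\,\theta_{a,0},\qquad
  c_{ab}\in H^0(D_a+p^{\ell_b}D_b).
\end{equation}
The obstructions in Section~\ref{s:smoothing} will be linear forms on
$\NN$.  The $c_{ab}$ are determined by $\nu$, and
$\lambda(\nu)=\sum_{a,b}\lambda_{ab}(c_{ab})^p$ is a linear form on $\NN$.
Let $\NN_0\subset\NN$ be spanned by the following tuples, where the
entries not mentioned are zero:
\begin{itemize}
\item[(A)] $\nu_{b,i}=\beta$, where $i<\ell_b$ and $\beta$ is an exact
  form on $Z$ with $\dv\beta\ge-p^{i+1}D_b$;
\item[(B)] $\nu_{a,0}=c^p\theta_{b,0}$ and $\nu_{b,0}=-c^p\theta_{a,0}$,
  where $a\ne b$ and $c\in H^0(D_a+D_b)$.
\end{itemize}
Note that $\lambda$ vanishes on $\NN_0$.

Remove from $Z$ the branch points of $\tilde C$ and the supports of the
$D_a$.  Let $Y$ be the space of pairs $x=(x',x'')$ of distinct points of
$\tilde C$ over the same point of what remains.  It is smooth of
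dimension one, with at most $d^2$ components.  For a form $\eta$ on
$\tilde C$, let $\Delta\eta$ be the difference of its two pullbacks to $Y$.
For $\nu\in\NN$, define a regular quadratic differential on $Y$ by
\[[\nu]=\sum_{b,i}\Delta\nu_{b,i}\cdot\Delta\theta_{b,i}.\]

\begin{lemma}\label{lem:koszul}
  Let $\nu\in\NN$ and $\eta\in\EE$.
  \begin{enumerate}
  \item If $[\nu]=0$, then $\nu\in\NN_0$.
  \item If $(\Delta\eta)^2=[\nu]$, then $\eta\in\EE_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $U$ be the $K$-vector space of rational forms on $\tilde C$ modulo
  $\Omega^1_K$.  Over $\overline K$, it is the space of vectors
  $(v_\alpha)$ indexed by the sheets of the cover, modulo constant
  vectors.  The bilinear forms
  $(v_\alpha-v_{\alpha'})(w_\alpha-w_{\alpha'})$ span all symmetric
  bilinear forms on this space.  Indeed, after normalizing one
  coordinate to be zero, they yield every $v_\alpha w_\alpha$ and then every
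  $v_\alpha w_{\alpha'}+v_{\alpha'}w_\alpha$.  This is also valid when $p=2$.
  So the identities in (1) and (2) hold in $\Sym^2U$.  By
  Lemma~\ref{lem:chains}(1), the $\theta_{b,i}$ may be taken to be some
  of the variables of the polynomial ring $\Sym U$.

  In case (1), the relation $\sum\nu_{b,i}\theta_{b,i}=0$ is therefore a
  combination of Koszul relations.  That is,
  \[\nu_{b,i}=\beta_{b,i}+\sum_{a,j}c_{(b,i),(a,j)}\,\theta_{a,j}\]
  with $\beta_{b,i}\in\Omega^1_K$ and an alternating matrix $c$ over $K$.
  By Lemma~\ref{lem:chains}(2), an entry of $c$ vanishes unless $j=0$.
  Since $c$ is alternating, it also vanishes unless $i=0$ and $a\ne b$.
  By \eqref{eq:top}, $\beta_{b,\ell_b}=0$.  Parts (2) and (3) of
  Lemma~\ref{lem:chains} now show that $\nu\in\NN_0$.

  In case (2), $\eta^2$ lies in the prime ideal generated by the
  $\theta_{a,i}$.  So $\eta=\beta+\sum c_{a,i}\theta_{a,i}$.  By
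  Lemma~\ref{lem:chains} with $D=0$, we have $\eta-\beta\in\EE_0$, and
  $\beta$ is a regular exact form on $Z$.  Since $Z$ is ordinary,
  $\beta=0$.
\end{proof}

\subsection{Choice of nodes}\label{ss:nodes}
Let $\Sigma\subset Y$ be a finite set whose points have distinct images
in $Z$.  Let $C_0\to Z$ be the nodal curve obtained from $\tilde C$ by
gluing $x'$ to $x''$ for each $x\in\Sigma$.  Fix a local parameter $z$ of
$Z$ at the image of each $x$, and write
\[\Delta_x\eta=(\eta/dz)(x')-(\eta/dz)(x'').\]
For $\tau\in k^\Sigma$, define a linear form on $\NN$ and a symmetric
bilinear form on $\EE$ by
\[\<\tau,\nu\>=\sum_{x\in\Sigma}\tau_x\sum_{b,i}
  \Delta_x\nu_{b,i}\,\Delta_x\theta_{b,i},\qquad
  b_\tau(\eta,\eta')=\sum_{x\in\Sigma}\tau_x\,\Delta_x\eta\,\Delta_x\eta'.\]

\begin{lemma}\label{lem:nodes}
  For every $g\ge g_0$, one can choose $\Sigma$ so that $C_0$ is a
  connected stable curve of genus $g$ and the following hold.
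  \begin{enumerate}
  \item Every linear form on $\NN$ which vanishes on $\NN_0$ is
    $\<\tau,\cdot\>$ for some $\tau\in k^\Sigma$.
  \item The affine space $T=\{\tau\mid\<\tau,\cdot\>=-\lambda\}$ is
    non-empty of dimension at least $g-g_0$.
  \item For general $\tau\in T$, all $\tau_x$ are non-zero, and the
    radical of $b_\tau$ has dimension at most $\dim\EE_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N=\dim\EE+\dim\NN$.  By Riemann--Roch,
  \[N\le(\rho(R+1)+1)(\tilde g+dp^{R+1}\gamma)\le33\rho R\,dp^{R+1}\gamma.\]
  Since $d\ge20\rho R$, this gives $N+2\le2d^2p^{R+1}\gamma$, and so
  \[\tilde g+d^2(N+2)\le3d^4p^{R+1}\gamma\le g_0.\]
  If $\tilde C$ has $\kappa$ components, we need
  $|\Sigma|=g-\tilde g+\kappa-1$, which is at least $d^2(N+2)$.  Take this
  many general points of $Y$, with at least $N+2$ on each component.  Then
  $C_0$ is connected and stable of genus $g$.

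  We claim that if $(\Delta\eta)^2-[\nu]$ vanishes at all but at most one
  point of $\Sigma$, for some $(\eta,\nu)\in\EE\times\NN$, then it vanishes
  identically.  Let $Y'$ be a component of $Y$.  Consider the tuples
  $(\eta,\nu,x_1,\dots,x_{N+1})$ such that this differential is non-zero on
  $Y'$ and vanishes at the points $x_i\in Y'$.  They form a constructible
  set of dimension at most $N$, which cannot dominate $(Y')^{N+1}$.  This
  proves the claim.

  Taking $\eta=0$ in the claim and using Lemma~\ref{lem:koszul}(1), we see
  that the common kernel of the forms $\<\tau,\cdot\>$ lies in $\NN_0$.
  This proves (1).  Part (2) follows, since
  $\dim T\ge|\Sigma|-N\ge g-g_0$.

  Let $T_0=\{\tau\mid\<\tau,\cdot\>=0\}$.  By the claim, the common kernel
  does not change when one point of $\Sigma$ is omitted.  So no
  coordinate $\tau_x$ vanishes identically on $T_0$.  By the claim and
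  Lemma~\ref{lem:koszul}(2), for each $\eta\in\EE\setminus\EE_0$ there is
  $\tau'\in T_0$ with $b_{\tau'}(\eta,\eta)\ne0$.

  Choose a complement $\EE_1$ to $\EE_0$, and choose $\tau\in T_0$ such
  that $b_\tau|_{\EE_1}$ has the largest possible rank.  Suppose its radical
  contains $\eta\ne0$.  Let $\EE_2$ be a complement to the radical in
  $\EE_1$, and take $\tau'$ as above.  The determinant of $b_{\tau+c\tau'}$ on
  $\EE_2\oplus k\eta$ is
  \[c\,b_{\tau'}(\eta,\eta)\det(b_\tau|_{\EE_2})+O(c^2),\]
  which contradicts maximality.  Thus the homogeneous polynomial
  $\det(b_\tau|_{\EE_1})\prod_x\tau_x$ is not identically zero on $T_0$.
  It is then not identically zero on the translate $T$ of $T_0$, and this
  proves (3).
\end{proof}

\section{Covers with prescribed Cartier operator: smoothing}
\label{s:smoothing}
In this section, we deform $C_0$ together with its chains, one order at
a time, and prove Theorem~\ref{thm:covers}.

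\subsection{The family}\label{ss:family}
Let $A_n=k[s]/(s^n)$ and let $t=(t_x)\in(sA_n)^\Sigma$.  For $x\in\Sigma$,
let $w_1\equiv z$ and $w_2\equiv0\pmod s$ be the roots of $X^2-zX+t_x$ in
$A_n((z))$.  The map
\[A_n[[W_1,W_2]]/(W_1W_2-t_x)\longrightarrow A_n((z))\times A_n((z)),
  \qquad W_1\mapsto(w_1,w_2),\quad W_2\mapsto(w_2,w_1),\]
sends $W_1+W_2$ to $z$.  Its source is free over $A_n[[z]]$ with basis
$1,W_1$, and it becomes an isomorphism when $z$ is inverted.

Define a sheaf of algebras on $Z$ as follows.  Its sections are the rational
functions on $\tilde C$ with coefficients in $A_n$ whose pair of expansions
at $(x',x'')$ lies in the image of this map for each $x\in\Sigma$, and which
are regular at all other points.  This sheaf is locally free over
$\OO_Z\otimes A_n$.  It defines a flat deformation $\XX_n\to Z_{A_n}$ of
$C_0\to Z$, compatibly with reduction in $n$.  Write $\OO$ and $\Omega$ for
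its structure sheaf and dualizing sheaf.

We regard sections of $\Omega$ as rational forms on $\tilde C$ with
coefficients in $A_n$.  At a node, the completion of $\Omega$ consists of
the forms with a (necessarily unique) expansion
\begin{equation}\label{eq:expansion}
  c_0\frac{dW_1}{W_1}+\sum_{e\ge1}
  \left(c_{1,e}W_1^e\frac{dW_1}{W_1}+c_{2,e}W_2^e\frac{dW_2}{W_2}\right).
\end{equation}
Similarly, a function has a unique expansion in $1$ and the powers of $W_1$
and $W_2$.  A \emph{local section at $P\in Z$} means a section of the
completion along the fiber over $P$.  We write $\Res_P$ for the sum of the
residues at the points of $\tilde C$ over $P$.  It vanishes on local
sections of $\Omega$.  It follows that the trace of a section of
$\Omega(-D)$ has divisor at least $D$, for any divisor $D$ on $Z$.

For forms with coefficients in a $k$-algebra, the notation
$\CC\omega=\omega'$ will mean that
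\begin{equation}\label{eq:relative}
  -\partial_w^{\,p-1}(\omega/dw)=(\omega'/dw)^p
\end{equation}
in a coordinate $w$.  This says that the relative Cartier operator sends
$\omega$ to the Frobenius base change of $\omega'$, so it is independent of
$w$.  For $\omega=\sum c_ew^e\,dw/w$ and $\omega'=\sum c'_ew^e\,dw/w$, it
says that $c_{pe}=(c'_e)^p$ for all $e$.  Using the coordinate $w_1$ on both
branches, we see that the same rule applies to the coefficients in
\eqref{eq:expansion}.  We will use repeatedly that, modulo $s^{n+1}$, the
right side of \eqref{eq:relative} depends only on $\omega'$ modulo $s^n$.

\begin{lemma}\label{lem:local}
  Fix a lift of $t$ to $A_{n+1}$.  Let $D$ be a divisor on $Z$ whose
  support avoids the images of the nodes.
  \begin{enumerate}
  \item Let $\omega$ and $\omega'$ be local sections of $\Omega(-pD)$ and
    $\Omega(-D)$ on $\XX_n$ with $\CC\omega=\omega'$.  Then $\omega$ lifts
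    to a local section of $\Omega(-pD)$ on $\XX_{n+1}$ which satisfies
    \eqref{eq:relative} modulo $s^{n+1}$.
  \item A local section of $\Omega(-pD)$ killed by $\CC$ has a primitive in
    $\OO(-pD)$.  On $\XX_{n+1}$, it can be chosen to lift any given such
    primitive on $\XX_n$.
  \item Let $f$ and $\omega$ be local sections of $\OO$ and $\Omega$ on
    $\XX_{n+1}$ at a node $x$.  Assume that $\omega$ has zero residues modulo
    $s$.  Replace $t_x$ by $t_x+s^n\tau_x$, keeping the coefficients of the
    expansions of $f$ and $\omega$ fixed.  Then, as Laurent series in $z$,
    $f$ changes by $s^n\tau_x\phi$ and $\omega$ changes by
    $s^n\tau_x\,d\psi$, where the principal parts of $\phi$ and $\psi$ at
    $(x',x'')$ are
    \[\Delta_x(df)\cdot(-1/z,\,1/z)\quad\text{and}\quad
      \Delta_x\omega\cdot(-1/z,\,1/z).\]
    Here $\Delta_x$ is applied to the reductions modulo $s$.
  \end{enumerate}
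\end{lemma}

\begin{proof}
  For (1), put $c_{pe}=(c'_e)^p$ and lift the other coefficients
  arbitrarily, lifting zero to zero.  For (2), integrate term by term.
  The coefficients of the primitive with index divisible by $p$ are
  unconstrained, so they can be lifted.

  For (3), differentiating $X^2-zX+t_x=0$ shows that $w_1$ changes by
  $-s^n\tau_x/z$ and $w_2$ changes by $s^n\tau_x/z$.  Write the reduction
  of $\omega$ as $a_1(W_1)\,dW_1+a_2(W_2)\,dW_2$.  Then $\omega$ changes by
  $s^n\tau_x\,d\psi$ with
  \[\psi=\left(\frac{a_2(0)-a_1(z)}z,\ \frac{a_1(0)-a_2(z)}z\right).\]
  The same formula, applied to $df$ in place of $\omega$, gives $\phi$.
\end{proof}

\subsection{Lifting the chains}
A \emph{solution of order $n$} consists of $t\in(sA_n)^\Sigma$, rational
forms $\omega_{a,i}$ with coefficients in $A_n$ which lift $\theta_{a,i}$
for $0\le i\le\ell_a$, and local sections $f_{a,P}$ of $\OO(-pD_a)$ for all
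$P\in Z$, such that:
\begin{itemize}
\item[(i)] $\CC\omega_{a,i}=\omega_{a,i-1}$ and $\Tr\omega_{a,i}=0$ for
  $0\le i\le\ell_a$;
\item[(ii)] $\omega_{a,i}$ is a section of $\Omega(-p^{i+1}D_a)$ for
  $i<\ell_a$, and $df_{a,P}=\omega_{a,0}$;
\item[(iii)] for all $a,b$ and all $c\in H^0(D_a+p^{\ell_b}D_b)$,
  \[\sum_P\Res_P(c^pf_{a,P}\,\omega_{b,\ell_b})=s\,\lambda_{ab}(c)^p.\]
\end{itemize}
The last form $\omega_{b,\ell_b}$ of each chain is allowed to acquire
poles.  The $\theta_{a,i}$, with primitives from Lemma~\ref{lem:local}(2),
give a solution of order $1$.

\begin{prop}\label{prop:lifting}
  Every solution of order $n\ge1$ lifts to a solution of order $n+1$.  When
  $n=1$, one may take $t=s\tau$ for any $\tau\in T$.
\end{prop}

\begin{proof}
  \emph{The obstruction.}  Choose any lift of $t$.  Choose rational lifts
  $\tilde\omega_{a,i}$ which satisfy (i) modulo $s^{n+1}$.  This only
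  prescribes the image under $\CC$ and the trace of the coefficient of
  $s^n$.  So we may use the surjectivity of $\CC$ on the components other
  than $Z$, and then define the coefficient on $Z$ by the trace condition.

  For $i<\ell_a$ and $P\in Z$, Lemma~\ref{lem:local}(1) gives a local
  section $\omega_{a,i,P}$ of $\Omega(-p^{i+1}D_a)$ on $\XX_{n+1}$ which lifts
  $\omega_{a,i}$ and satisfies $\CC\omega_{a,i,P}=\tilde\omega_{a,i-1}$.  For
  almost all $P$ we take it to be $\tilde\omega_{a,i}$.  Then
  \[\tilde\omega_{a,i}-\omega_{a,i,P}=s^n\varepsilon_{a,i,P},\]
  where $\varepsilon_{a,i,P}$ is an exact Laurent differential with
  coefficients in $k$.  Let $\tilde f_{a,P}$ be a primitive of
  $\omega_{a,0,P}$ in $\OO(-pD_a)$ which lifts $f_{a,P}$.  Define
  $o_{ab}(c)\in k$ by
  \[\sum_P\Res_P(c^p\tilde f_{a,P}\,\tilde\omega_{b,\ell_b})
    -s\,\lambda_{ab}(c)^p=s^no_{ab}(c).\]
  Given $\nu\in\NN$, choose local primitives $\varphi_{b,i,P}$ of
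  $\nu_{b,i}$, let $c_{ab}$ be as in \eqref{eq:top}, and put
  \[\ob(\nu)=\sum_b\sum_{i<\ell_b}\sum_P
    \Res_P(\varphi_{b,i,P}\,\varepsilon_{b,i,P})+\sum_{a,b}o_{ab}(c_{ab}).\]
  This is a linear form on $\NN$.  It does not depend on the
  $\varphi_{b,i,P}$, because the $\varepsilon_{b,i,P}$ are exact.

  \emph{Vanishing on $\NN_0$.}  For a tuple of type (A), take the primitive
  $\varphi_P$ to be a local section of $\OO_Z(p^{i+1}D_b)$.  Then
  $\Res_P(\varphi_P\tilde\omega_{b,i})=0$ because
  $\Tr\tilde\omega_{b,i}=0$.  Also $\Res_P(\varphi_P\omega_{b,i,P})=0$,
  because this product is a local section of $\Omega$.  So $\ob$ vanishes on
  the tuple.

  For a tuple of type (B), define a pairing on exact Laurent differentials
  by $(df,df')_P=\Res_P(c^pf\,df')$.  It is well defined and
  antisymmetric.  The residue theorem gives
  $\sum_P(\tilde\omega_{a,0},\tilde\omega_{b,0})_P=0$.  Also
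  $(\omega_{a,0,P},\omega_{b,0,P})_P=0$, because
  $c^p\tilde f_{a,P}\,\omega_{b,0,P}$ is a local section of $\Omega$.
  Subtracting, and using $2n\ge n+1$, we find
  \[\sum_P\bigl((\theta_{a,0},\varepsilon_{b,0,P})_P
    -(\theta_{b,0},\varepsilon_{a,0,P})_P\bigr)=0.\]
  The left side is the value of $-\ob$ on the tuple.

  \emph{Changing the lift of $t$.}  Replace $t$ by $t+s^n\tau$.  Keep the
  $\tilde\omega_{a,i}$, and keep the coefficients of the expansions of the
  local lifts.  By Lemma~\ref{lem:local}(3), the local lifts of forms change
  by $s^n$ times exact forms, so they satisfy the same Cartier relations.
  The principal part of $\varepsilon_{b,i,P}$ at a node $x$ changes by
  \[\tau_x\,\Delta_x\theta_{b,i}\cdot(-dz/z^2,\,dz/z^2).\]
  Hence $\Res_P(\varphi_{b,i,P}\,\varepsilon_{b,i,P})$ changes by
  $-\tau_x\,\Delta_x\nu_{b,i}\,\Delta_x\theta_{b,i}$.  By the assertion about
  functions in the same lemma, the contribution of $x$ to
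  $\sum_ao_{ab}(c_{ab})$ changes by
  $-\tau_x\,\Delta_x\nu_{b,\ell_b}\,\Delta_x\theta_{b,\ell_b}$.  Thus $\ob$ is
  replaced by $\ob-\<\tau,\cdot\>$.  By Lemma~\ref{lem:nodes}(1), we can choose
  $\tau$ so that the new obstruction is zero.  If $n=1$, start with $t=0$ and
  with all lifts constant in $s$.  Then $\ob=-\lambda$, so every $\tau\in T$
  has this effect.

  \emph{Correcting the forms.}  Now $\ob=0$.  The entries $\nu_{b,i}$ for
  $i<\ell_b$ and the $c_{ab}$ vary independently, so each part of $\ob$
  vanishes.  For $i<\ell_a$, apply Lemma~\ref{lem:duality} to each component
  of $\tilde C$.  It gives a rational exact form $\varepsilon_{a,i}$ such that
  $\tilde\omega_{a,i}-s^n\varepsilon_{a,i}$ is a section of
  $\Omega(-p^{i+1}D_a)$.  Taking traces shows that the exact form
  $\Tr\varepsilon_{a,i}$ has divisor at least $p^{i+1}D_a$.  So we may add
  $s^n\Tr\varepsilon_{a,i}$ on the component $Z$ alone to restore the trace
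  condition.  We have changed the forms only by $s^n$ times exact forms, so
  all Cartier relations are preserved.

  Finally, choose primitives of the corrected $\omega_{a,0}$ in $\OO(-pD_a)$
  which lift the $f_{a,P}$.  They differ from the $\tilde f_{a,P}$ by $s^n$
  times local sections of $\OO(-pD_a)$.  Since
  $\dv\theta_{b,\ell_b}\ge p^{\ell_b+1}D_b$, this does not change the residues
  defining $o_{ab}$.  So (iii) holds modulo $s^{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:covers}}
Choose $\tau\in T$ as in Lemma~\ref{lem:nodes}(3).
Proposition~\ref{prop:lifting} gives compatible solutions of all orders with
$t\equiv s\tau\pmod{s^2}$.  By Grothendieck's existence theorem, the $\XX_n$
come from a finite flat cover $\XX\to Z_{k[[s]]}$, and the $\omega_{a,i}$ with
$i<\ell_a$ come from sections of $\Omega(-p^{i+1}D_a)$ on $\XX$.  Let
$C=\XX_{k'}$.  It is smooth because every $t_x$ is non-zero, and it is
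connected of genus $g$.  The identities \eqref{eq:relative} hold modulo every
power of $s$, so they hold on $C$.  This proves (1).

The forms in (2) are regular and exact.  They are independent because their
reductions are a basis of $\EE_0$.  Let $H$ be the module of sections of
$\Omega$ on $\XX$ for which the left side of \eqref{eq:relative} vanishes.
This is the kernel of a $k[[s]]$-linear map to a torsion-free module.  So $H$
is saturated, and its rank is the dimension of the space of regular exact
forms on $C$.  Since exact forms have no residues, $H/sH$ embeds in $\EE$.

Let $\eta+s\eta_1$ be the reduction of an element of $H$ modulo $s^2$.  By
Lemma~\ref{lem:local}(3), the exact form $\eta_1$ has principal parts
$\tau_x\,\Delta_x\eta\cdot(dz/z^2,-dz/z^2)$ at the nodes and no other poles.
Lemma~\ref{lem:duality} with $D=0$ then gives $b_\tau(\eta,\eta')=0$ for all
$\eta'\in\EE$.  By Lemma~\ref{lem:nodes}(3), the rank of $H$ is at most
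$\dim\EE_0$.  This proves (2).

For (3), we check that $\Psi$ is defined on the family.  Let $\XX'$ be the
Frobenius base change of $\XX$.  By the local expansions, the sheaf of forms
killed by $\CC$ is $F_*\OO_\XX/\OO_{\XX'}$.  So $\eta\in H$ has a coboundary
in $H^1(\XX',\OO_{\XX'})$.  Its Serre pairing with the base change to $\XX'$
of a form $\omega\in H^0(\XX,\Omega)$ is an element of $k[[s]]$, whose
formation commutes with base change.  Over $k'$ and over $A_n$, this pairing
is a sum of residues.  As in Section~\ref{ss:exact}, it is given by
\eqref{eq:Psi}, up to a universal sign, for any rational $\omega^+$ with
$\CC\omega^+=\omega$.  Now take $\eta=u^p\omega_{a,0}$ and
$\omega=v^q\omega_{b,\ell_b-1}$.  Over $A_n$ we may use the primitives
$u^pf_{a,P}$ and the form $\omega^+=v^{pq}\omega_{b,\ell_b}$.  By (iii), the
sum \eqref{eq:Psi} is $s\lambda_{ab}(uv^q)^p$ modulo $s^n$ for every $n$.  This
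proves (3).

Finally, suppose $\mathcal Y\subset\MM_{g,k}$ contains all these curves.  Each
general $\tau\in T$ gives an arc in the closure of $\mathcal Y$ in
$\overline\MM_g$, centered at $C_0$.  In an \'etale chart, the derivative of
the arc lies in the tangent cone to this closure.  The linear map from
first-order deformations of $C_0$ to those of its nodes sends the derivative
to $\tau$.  So the tangent cone has dimension at least $\dim T$, and
$\dim\mathcal Y\ge g-g_0$.\qed

\section{Ekedahl--Oort types of curves}\label{s:EO}
In this section, we combine the preceding results.

\begin{thm}\label{thm:EO}
  For every $\epsilon>0$ there is a constant $c(\epsilon)$, independent of
  $p$, with the following property.  Let $G$ be a self-dual $BT_1$ group
  scheme over $k$ of order $p^{2h}>1$ which is killed by $F^R$, and let
  \[g\ge g_1:=c(\epsilon)\,R^8p^{R+9}\,h^{1+\epsilon}.\]
  Then there is a curve $C$ of genus $g$ over $k$ with
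  \[\Jac(C)[p]\cong G\oplus(\Z/p\Z\oplus\mu_p)^{g-h}.\]
  The locus of such curves in $\MM_g$ has dimension at least $g-g_1$.
\end{thm}

\begin{proof}
  Choose a linking datum for $G$ by Lemma~\ref{lem:linking}.  Apply
  Proposition~\ref{prop:grid} with $r=\max(2,\lceil4/\epsilon\rceil)$.  Write
  $L_a=\OO_Z(D_a)$ with $D_a$ effective, and let $\ell_a$ be the value of
  $\ell$ on $J_a$.  Define $\lambda_{ab}$ on $H^0(Z,L_a\otimes L_b^{q})$,
  where $q=p^{\ell_b}$, by
  \[\lambda_{ab}(c)=\sum_{j\in J_b,\ \sigma j\in J_a}c(Q_j),\]
  using any trivializations of the fibers.  For $i\in J_a$ and $j\in J_b$,
  Proposition~\ref{prop:grid}(1) shows that $\lambda_{ab}(u_iu_j^q)\ne0$ if
  and only if $i=\sigma j$.  By Proposition~\ref{prop:grid}(2),
  \[g_0\le2000\cdot4^4\,3^rr^5\,r!\cdot R^8p^{R+9}h^{1+4/r}.\]
  So $g_0\le g_1$ if we set $c(\epsilon)=2000\cdot4^4\,3^rr^5\,r!$.

  Let $C/k'$ be a curve as in Theorem~\ref{thm:covers}.  For $j\in J_a$, put
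  $\omega_j=u_j^{p^{\ell_a}}\omega_{a,\ell_a-1}$.  These forms are regular,
  and $\CC^{\ell_a-1}\omega_j=u_j^p\omega_{a,0}$.  By
  Theorem~\ref{thm:covers}, they satisfy both hypotheses of
  Proposition~\ref{prop:recognition}.  So the local-local part of
  $\Jac(C)[p]$ is $G_{k'}$.  By self-duality, the rest is
  $(\Z/p\Z\oplus\mu_p)^{g-h}$.  The locus in $\MM_{g,k}$ with this
  Ekedahl--Oort type is locally closed \cite{Oort01a}, and we have shown that
  it is non-empty.  Hence it has a $k$-point.  The bound on its dimension is
  the last assertion of Theorem~\ref{thm:covers}.
\end{proof}

A self-dual $BT_1$ module has a unique polarization up to isomorphism
\cite[Cor.~4.2.3]{PU21}, so the theorem also holds for polarized $BT_1$ group
schemes.  Applying it to $G\oplus G^D$ gives the following result.  For fixed
$p$ and $R$, it replaces the exponential genus bound of \cite[Thm.~1.1]{PU22}
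by a nearly linear one.

\begin{cor}
  Let $G$ be a $BT_1$ group scheme of order $p^n>1$ which is killed by $F^R$
  and $V^R$.  For every $g\ge c(\epsilon)R^8p^{R+9}n^{1+\epsilon}$, it is a
  direct factor of $\Jac(C)[p]$ for some curve $C$ of genus $g$ over $k$.
\end{cor}

\section{Newton polygons of curves}\label{s:NP}
In this section, we pass from $p$-torsion to $p$-divisible groups.

\subsection{Minimal $p$-divisible groups}
For coprime $m,n\ge0$, let $H_{m,n}$ be the $p$-divisible group whose
Dieudonn\'e module has generators $e_i$, $i\ge0$, with
\[Fe_i=e_{i+m},\qquad Ve_i=e_{i+n},\qquad pe_i=e_{i+m+n}.\]
It has slope $m/(m+n)$, and its dual is $H_{n,m}$.  For a Newton polygon
$\xi$, let $H(\xi)$ be the direct sum of groups $H_{m,n}$ which has Newton
polygon $\xi$.  Oort proved that a $p$-divisible group $X$ over $k$ with
$X[p]\cong H(\xi)[p]$ is isomorphic to $H(\xi)$ \cite[Thm.~1.2]{Oort05a}.

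\begin{thm}\label{thm:NP}
  Fix $p$ and $0<\epsilon<1$.  The following holds for all sufficiently large
  $g$.  Let $\xi$ be a symmetric Newton polygon of height $2g$ whose $p$-rank
  is at least $g-g^{1-\epsilon}$ and whose positive slopes are at least
  $2/(\epsilon\log_pg)$.  Then there is a curve $C$ of genus $g$ over $k$ with
  Newton polygon $\xi$, and in fact with $\Jac(C)[p^\infty]\cong H(\xi)$.  The
  locus of such curves has dimension at least $g-g^{1-\epsilon/5}$.
\end{thm}

\begin{proof}
  Let the $p$-rank be $g-h$.  The general curve is ordinary, so we may assume
  $h\ge1$.  Let $G$ be the local-local part of $H(\xi)[p]$.  It is self-dual of
  order $p^{2h}$.  Put $R=\lceil(\epsilon/2)\log_pg\rceil$.  Each positive
  slope $m/(m+n)$ of $\xi$ satisfies $Rm\ge m+n$, so $F^R$ kills $G$.  Apply
  Theorem~\ref{thm:EO} with $\epsilon/4$ in place of $\epsilon$.  Since
  $p^R\le pg^{\epsilon/2}$ and $h^{1+\epsilon/4}\le g^{1-3\epsilon/4}$, we have
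  \[g_1\le c(\epsilon/4)R^8p^{10}g^{1-\epsilon/4}\le g^{1-\epsilon/5}\]
  for large $g$.  We obtain a locus of the stated dimension on which
  $\Jac(C)[p]\cong H(\xi)[p]$, and Oort's theorem completes the proof.
\end{proof}

\begin{cor}\label{cor:count}
  Fix $p$.  As $g\to\infty$, the number of Newton polygons of curves of genus
  $g$ over $k$ is $\exp(g^{2/3+o(1)})$.  The same estimate holds for the number
  of all symmetric Newton polygons of height $2g$.
\end{cor}

\begin{proof}
  A Newton polygon of height $2g$ has $O(g^{2/3})$ distinct slopes with
  denominator at most $g^{1/3}$, and at most $2g^{2/3}$ distinct slopes with
  larger denominator.  So it has $O(g^{2/3})$ vertices, and the number of such
  polygons is at most $\exp(O(g^{2/3}\log g))$.

  For the lower bound, fix $0<\epsilon<1$ and let $x=g^{(1-\epsilon)/3}$.
  Consider the coprime pairs $(m,n)$ with $m<n\le\min(2m,x)$.  For large $x$,
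  their number lies between $cx^2$ and $x^2/2$, with $c>0$ an absolute
  constant.  For each set of such pairs, take the sum of the groups
  $H_{m,n}\oplus H_{n,m}$.  Its dimension is at most $x^3=g^{1-\epsilon}$, and
  its slopes lie in $[1/3,2/3]$.  After adding slopes $0$ and $1$, we get at
  least $2^{cx^2}$ distinct polygons of height $2g$, and all of them occur by
  Theorem~\ref{thm:NP}.  Now let $\epsilon$ tend to zero.
\end{proof}

\subsection{Examples}
The codimension in $\mathcal A_g$ of the stratum of $\xi$ is the number of
lattice points $(x,y)$ with $0\le x\le g$ and $y\ge0$ which lie strictly below
$\xi$ \cite[Thm.~4.1]{Oort01b}.  Fix $p$ and $0<\epsilon<1/2$, and let $g$ be
large.
\begin{enumerate}
\item Let $h\le g^{1-\epsilon}$, and let $m$ be prime to $h$ with
  $h/3\le m<h/2$.  There is a curve of genus $g$ and $p$-rank $g-h$ whose only
  slopes other than $0$ and $1$ are $m/h$ and $1-m/h$.  The stratum has
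  codimension at least $h^2/6$, so it is unlikely once $h\ge\sqrt{18g}$.  Thus
  \cite[Expectation~8.5.4]{Oort05b} fails in every characteristic and in every
  large genus, with denominators as large as $g^{1-\epsilon}$.
\item If $\xi$ has $t$ distinct slopes in $(0,1/2)$, then there are at least
  $t(t+1)/2$ lattice points below the corresponding vertices.  So at most
  $\exp(O(\sqrt g\log g))$ polygons have codimension at most $3g-3$.  By
  Corollary~\ref{cor:count}, almost all of the Newton polygons which occur for
  curves of genus $g$ are unlikely.
\end{enumerate}

\begin{rem}
  The method has two limitations.  First, the top form of a chain of length
  $\ell$ must vanish along $p^\ell D_a$.  This is the source of the factor $p^R$
  in Theorem~\ref{thm:EO} and of the lower bound on the slopes in
  Theorem~\ref{thm:NP}.  We do not know whether that bound can be removed.
  Second, the nodes of $C_0$ force the $p$-rank to be large, so we obtain
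  nothing about supersingular curves.  Also, unlike the curves in \cite{PU22},
  ours are not explicit, and we have no control over the finite field over
  which they can be defined.
\end{rem}

\end{document}
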